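# Completing the classification of irregular surfaces with non-birational bicanonical map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irregular complex surfaces of general type whose bicanonical map is not birational and which have no pencil of genus 2 curves. The open case was $p_g=q=1$. We prove that the bicanonical map then has degree 2. When its image is not ruled, we show that the surface comes from a symmetric pencil on a K3 or abelian surface. Exactly eight pairs $(K^2,g)$ occur in this case, where $g$ is the genus of the Albanese fibre.

## 1. Introduction

Let $S$ be a minimal complex surface of general type, with bicanonical map $\varphi$. If $S$ has a pencil of genus 2 curves, then $\varphi$ is not birational. This is the *standard case*. The problem of listing the other surfaces with non-birational $\varphi$ goes back to Du Val and was taken up by Xiao [X2]. It has been solved except when $p_g=q\le 1$; see [BCP, Theorem 8].

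For irregular surfaces with $\chi\ge2$ or $q\ge 2$, the solution is due to Catanese, Ciliberto and Mendes Lopes [CCM, CM1, CM2]. Suppose now that $p_g=q=1$, so that $2\le K^2\le 9$. Let $g$ be the genus of the fibres of the Albanese map $a\colon S\to E$. The best previous results are the following.

- The map $\varphi$ is birational if $K^2=9$ [CM1]. Its degree is at most 2 if $K^2=8$ (Borrelli [Bo2]) or $K^2=7$ (Zhang [Zh]). Zhang notes that his method does not apply to $K^2=6$.
- For $K^2=g=3$, Polizzi [Po] excluded degree 3 and asked whether a non-standard case exists.
- Suppose that $S$ has no genus 2 pencil and that $\varphi$ factors through an involution $\sigma$. If $S/\sigma$ is ruled, then $S$ is a Du Val double plane (Borrelli [Bo1]). Otherwise $S/\sigma$ is birational to a K3 surface (Rito [R1]). Rito found examples of the K3 case with $K^2=6$ [R1] and $K^2=7$ [R2].

Two things were missing: control of bicanonical maps of higher degree, and a classification of the K3 case. We supply both.

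**Theorem A.** *If $p_g=q=1$ and $g\ge3$, then $\deg\varphi\le2$.*

To state the second result, let $G$ be an elliptic curve and $H\subset G[2]$ a subgroup of order 2 or 4. Then $H$ acts on $\mathbb P^1=G/\pm1$ and permutes the four branch points freely.

**Definition.** A *symmetric pencil* consists of such a pair $(G,H)$ together with:

- a K3 or abelian surface $P$, with an action of $H$ that preserves the 2-form and has $P/H$ birational to a K3 surface;
- an $H$-equivariant pencil $f\colon P\dashrightarrow\mathbb P^1$ without fixed part, whose general member $F$ is smooth and connected of genus $g\ge3$, and whose base points form one free $H$-orbit.

Two members meet at each base point with multiplicity $\mu=(2g-2)/|H|$. Write the members over the four branch points as $F_i=B_i+2\Delta_i$, with $B_i$ reduced and $\Delta_i\ge0$. Put $B=\sum B_i$ and $\Delta=\sum\Delta_i$. The pencil is *admissible* if:

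- **(A1)** either $\mu=1$, or $\mu=2$ and every base point lies on $\Delta$;
- **(A2)** $\Delta^2=-4\chi(\mathcal O_P)$.

Let $S(f)$ be the minimal model of $(P\times_{\mathbb P^1}G)/H$. Call a connected component of $B$ *isolated* if it is a smooth rational curve, and let $n$ be the number of isolated components.

Given (A1), condition (A2) is automatic if $P$ is abelian, or if all four $F_i$ are non-reduced (Proposition 4.3).

**Theorem B.** *The surfaces $S(f)$ with $f$ admissible are exactly the minimal surfaces of general type with $p_g=q=1$ whose bicanonical map has degree 2 onto a surface birational to a K3 surface. They have no genus 2 pencil and have Albanese genus $g$. They fall into four types, all of which occur.*

| Type | $P$ | order of $H$ | $\mu$ | $g$ | $K^2$ |
|---|---|---|---|---|---|
| I | abelian | 4 | 1 | 3 | $6$ |
| II | K3 | 4 | 1 | 3 | $2+n/4\in\{3,4,5\}$ |
| III | K3 | 2 | 2 | 3 | $n/2-1\in\{3,4,5,6\}$ |
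| IV | K3 | 4 | 2 | 5 | $3+n/4\in\{4,5,6,7\}$ |

*The pairs $(K^2,g)$ that occur are exactly*
$$(3,3),\ (4,3),\ (5,3),\ (6,3),\ (4,5),\ (5,5),\ (6,5),\ (7,5).$$

**Theorem C.** *Let $S$ be a minimal irregular surface of general type with no genus 2 pencil. Its bicanonical map is non-birational if and only if $S$ is one of the following:*

1. *the symmetric square of a genus 3 curve;*
2. *the minimal model of a double cover of an irreducible principally polarized abelian surface, branched on a curve in $|2\Theta|$ with simple singularities;*
3. *the minimal model of a Du Val double plane with $p_g=q=1$;*
4. *a surface $S(f)$ with $f$ admissible.*

*In every case the bicanonical map has degree 2.*

Together with [BCP, Theorem 8], this leaves the non-standard case open only for $p_g=0$. We do not determine the irreducible components of the families in Theorem B.

The pair $(3,3)$ answers Polizzi's question affirmatively. (The restriction on the quotient stated in [Po] refines Xiao's list, which omits K3 quotients, as observed in [R1].) The pair $(4,5)$ appears to be new among all surfaces with $p_g=q=1$. The largest Albanese genus I know in the literature for $K^2=4$ is 4 [Li].

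## 2. Quoted results

**(Q1)** If $p_g>0$, then $\varphi$ is a morphism [BCP, Theorem 6].

**(Q2)** Let a minimal surface be fibred over an elliptic curve, with fibre genus $g\ge2$. Then $\chi\ge0$, with equality only for a fibre bundle, and $K^2\ge(4-4/g)\chi$ [X1]. The direct image of the canonical bundle is nef [Fu].

**(Q3)** Let $p_g=q=1$, and let $C_t\in|K+t|$, for $t\in E=\operatorname{Pic}^0S$, be the paracanonical curves. For general $x\in S$, the set $D_x=\{t:x\in C_t\}$ has at most $g$ elements and determines $a(x)$. If $K^2=3$, then $g\le3$. See [CC], and also [Po, §2].

**(Q4)** Let $p_g=q=1$, and suppose that $\varphi$ factors through an involution $\sigma$. If $\kappa(S/\sigma)\ge0$ and $g\geq 3$, then $S/\sigma$ is birational to a K3 surface [R1, Theorem 1]. A surface with no genus 2 pencil is the minimal model of a Du Val double plane if and only if $\varphi$ factors through a degree 2 map to a ruled surface [Bo1, Theorem 0.1].

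**(Q5)** Let $\chi(\mathcal O_S)=1$, and let $S/\sigma$ be birational to a K3 surface $T$. Let $Y$ be the normalization of $T$ in $\mathbb C(S)$. Then $\varphi$ factors through $\sigma$ if and only if $Y$ has exactly one non-rational singular point and that point has geometric genus 1.

This is [R1, Proposition 4]. The condition there reads $\sum(r_j-2)=2$, where the $r_j$ are the even multiplicities in the canonical resolution. The geometric genera of the singular points add up to $\sum r_j(r_j-2)/8$.

**(Q6)** A Gorenstein surface singularity of geometric genus 1 whose resolution contains a non-rational curve is simple elliptic [La]. A double cover of a smooth surface has a simple elliptic point exactly when the branch curve has one of the following [Sa]:

- an ordinary quadruple point (we put $\mu=1$);
- three smooth branches with pairwise intersection multiplicity 2 (we put $\mu=2$).

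The exceptional elliptic curve has self-intersection $-2/\mu$. It is a double cover of the exceptional curve of the $\mu$-th blow-up of the base. Resolving the point lowers $\chi$ by 1 and $K^2$ by $2/\mu$.

## 3. Proof of Theorem A

Assume $g\ge3$ and put $N=K^2$. By (Q2), $N\ge3$. Let $F$ be a fibre of $a$, let $X$ be the canonical model, and let $\Sigma$ be the normalization of $\varphi(S)\subset\mathbb P^N$. Let $\psi\colon X\to\Sigma$ be the induced finite map. Suppose that $d=\deg\psi\ge3$.

As in [CCM], we study the bicanonical curves $C_t+C_{-t}$. The new tool is the sum in $E$ of a zero-cycle, taken modulo points defined over a fixed countable field.

**Lemma 3.1.** *For every $m\ge1$, the map $(\varphi,ma)\colon S\to\mathbb P^N\times E$ is birational onto its image. Consequently a resolution $\widetilde\Sigma$ of $\Sigma$ has $q=0$.*

*Proof.* Put $b=ma$, and let $X\to T$ be the finite map to the normalization of the image. The trace splits the bundle $b_*\omega_X^2$ as $\mathcal V\oplus\mathcal W$, where $\mathcal V$ is the direct image of $\mathcal O_T(1)$. All bicanonical sections come from $\mathbb P^N$, so $H^0(\mathcal W)=0$.

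By the vanishing of $H^1(S,2K+b^*t)$, we have $H^1(\mathcal W\otimes t)=0$ for all $t\in\operatorname{Pic}^0E$. Hence $\deg\mathcal W=0$, and all these twists have no cohomology. Atiyah's classification gives $\mathcal W=0$.

So the bicanonical sections of a general fibre of $b$ all come from $T$. This fibre is a disjoint union of curves of genus at least 3, so its bicanonical bundle is very ample. Therefore $X\to T$ has degree one.

If $q(\widetilde\Sigma)>0$, then some $ma$ factors rationally through $\Sigma$. This contradicts $d>1$. ∎

### Step 1. The degree is even

Fix a countable algebraically closed field $k\subset\mathbb C$ over which $S$, $a$ and the origin of $E$ are defined. Call an object *constant* if it is defined over $k$. Since $q(\widetilde\Sigma)=0$, all divisor classes on $\Sigma$ are constant.

Fix $t\in E(\mathbb C)\setminus E(k)$. Since $a_*\omega_S$ is nef, $h^0(K+t)=1$.

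The curve $C_t$ has a non-constant component, because its class is not constant. Suppose that $C_t\ge M'+M''$, with $M'$ and $M''$ non-constant and irreducible, possibly equal. Each moves in a one-parameter algebraic family, and $\dim\operatorname{Pic}S=1$. Hence $M'+M''$ moves in its linear system, which is a contradiction.

So $C_t=Z+M_t$, with $Z$ constant and $M_t$ integral. Applying an automorphism of $\mathbb C/k$ that sends $t$ to $-t$ gives $C_{-t}=Z+M_{-t}$. We use the same letters for the images of these curves on $X$.

Write $C_t+C_{-t}=\psi^*\Theta$, with $\Theta$ a hyperplane section, and put $\Gamma=\psi(M_t)$. The curve $\Gamma$ is not constant, so it is not in the branch locus, and its preimage has no constant component. Also $\psi^*\Gamma\ne M_t$, since the class of $\psi^*\Gamma$ is constant. Hence
$$\psi^*\Gamma=M_t+M_{-t}.$$
Both components have degree $d/2$ over $\Gamma$, because $KM_t=KM_{-t}$.

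Since $4N/d=\Theta^2\ge N-1$, there are two possibilities:

- $d=6$ and $N=3$;
- $d=4$ and $\Theta^2=N$.

Write $M=M_t$. A general point of $M$ lies on no constant curve. So Lemma 3.1 and (Q3) apply to it.

### Step 2. The case $d=6$

By (Q3), $D_x$ has at most three elements. For general $x$, the sets $D_x$ and $-D_x$ are disjoint, and their union depends only on $\varphi(x)$.

Let $x_1,x_2,x_3$ be a general fibre of $M\to\Gamma$. By Lemma 3.1 the points $a(x_i)$ are distinct, so the sets $D_{x_i}$ are distinct. All of them contain $t$. They are therefore three of the four sets $\{t,\pm b,\pm c\}$, for some $b,c\in E$.

Exactly two of the three sets $D_{x_i}\setminus\{t\}$ are negatives of each other. This singles out one point in the general fibre of an irreducible triple cover, which is impossible.

### Step 3. The case $d=4$, with $\Gamma$ not rational

A general hyperplane section of $\Sigma$ has degree $N$, and $h^0(\mathcal O(1))\ge N$ on it. By Clifford's theorem and Riemann–Roch, its genus is at most 1. Hence $K_{\widetilde\Sigma}\Theta\le-N$.

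If the strict transform $\widetilde\Gamma$ has positive arithmetic genus, then $|K_{\widetilde\Sigma}+\widetilde\Gamma|\ne\emptyset$, because $q(\widetilde\Sigma)=0$. This forces $\Gamma\Theta\ge N$. Thus
$$\widetilde\Gamma\cong\mathbb P^1,\qquad\text{or}\qquad\Gamma=\Theta\ \text{ and }\ p_a(\Gamma)=1.\tag{1}$$

Suppose that $\Gamma$ is not rational. Then $\Gamma=\Theta$ is smooth and $M=C_t$ on $X$. So $\omega_M=(2K+t)|_M$. The dualizing sheaf of a double cover of a smooth curve is a pullback, and $2K|_M$ is also a pullback. Hence $t|_M$ is invariant under the covering involution $\tau$.

The map $a-a\tau\colon M\to E$ therefore pulls back the non-torsion line bundle $t$ to the trivial bundle. So its image is a single point. Since $\tau^2=1$, we get $2a=2a\tau$ on $M$. This contradicts Lemma 3.1.

### Step 4. The case $d=4$, with $\Gamma$ rational

Let $\beta\colon\widetilde M\to\mathbb P^1$ be the induced double cover of normalizations.

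The group $V=E(\mathbb C)/E(k)$ is a $\mathbb Q$-vector space, and $t\neq0$ in $V$. For a point $z$, let $[z]\in V$ be the class of $a(z)$. Extend this additively to zero-cycles. It respects rational equivalence, and
$$[D\cdot M]=(DF)\,t$$
for every constant divisor $D$ on $S$.

All fibres of $\beta$ have the same class, say $2\lambda$. A line bundle $\mathcal L$ pulled back from $\mathbb P^1$ then satisfies $[\mathcal L]=(\deg\mathcal L)\lambda$. Applying this to $2K$ gives
$$(KF)\,t=(KM)\,\lambda.$$
In particular $\lambda\ne0$.

It follows that $\Gamma$ contains no constant point, since a fibre of $\beta$ over such a point would have class zero. So $\Gamma$ avoids $\operatorname{Sing}\Sigma$, and $M_{\pm t}$ avoid $\operatorname{Sing}X$.

The divisor $\psi^*\Gamma$ has the constant class $2(K-Z)$, and its restriction to $M$ is a pullback. This gives $(MF)t=M^2\lambda$. By Lemma 3.1, $a$ does not contract $M$, so $MF>0$ and $M^2\ne0$. Since $M\sim K-Z+t$, we also have
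$$[M\cdot M]=2(MF)t=2M^2\lambda.$$
By adjunction, $[\omega_M]=(KM+2M^2)\lambda$, while $\deg\omega_M=KM+M^2$.

On $\widetilde M$, the bundle $\omega_M$ is the sum of $\omega_{\widetilde M}$ and the conductor. The first is a pullback from $\mathbb P^1$. The second has degree $2\delta_z$ over each singular point $z$. Therefore
$$M^2\lambda=\sum_{z\in\operatorname{Sing}M}2\delta_z\,([z]-\lambda).\tag{2}$$

If a whole fibre of $\beta$ lies over $z$, then $[z]=\lambda$, and $z$ contributes nothing to (2). Otherwise the germ $(M,z)$ maps birationally onto a union of branches of $\Gamma$. In that case $\Gamma$ is singular. By (1), $\Gamma=\Theta$ has a unique singular point $p$, with $\delta_p=1$. Comparing $\delta$-invariants shows that $(M,z)\to(\Gamma,p)$ is an isomorphism. Call a point with this last property *good*.

The left side of (2) is nonzero, so good points exist. Hence $\Gamma=\Theta$ and $M^2=N$, and (2) becomes
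$$N\lambda=2\sum_{z\text{ good}}([z]-\lambda).$$

Let $\tilde p\in\mathbb P^1$ be any point over $p$. Every good point lies under the fibre $\beta^*\tilde p$. If there were two good points, their classes would add up to $2\lambda$, and the right side would vanish. So there is exactly one good point, and its class is $(1+N/2)\lambda$. The other point of $\beta^*\tilde p$ has class $(1-N/2)\lambda$.

Thus the classes of the points of $M_t$ over $p$ are exactly $(1\pm N/2)\lambda$. Replacing $t$ by $-t$ changes the sign of $\lambda$ and leaves $\Gamma$ unchanged. So the classes of the points of $M_{-t}$ over $p$ are exactly $-(1\pm N/2)\lambda$.

Since $N>2$, these four classes are distinct. Hence $\psi^{-1}(p)$ has four points, and $\psi$ is étale at each. The point of class $(1-N/2)\lambda$ is not on $M_{-t}$, so $M_t=\psi^*\Gamma$ near it. It is therefore a second good point. This contradiction proves Theorem A. ∎

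## 4. From pencils to surfaces

**Lemma 4.1.** *Let $T$ be a smooth projective surface with a nowhere vanishing 2-form. Let $Y\to T$ be a normal connected double cover, with involution $\sigma$ and branch curve $B$. Let $Y_0$ be the minimal resolution and $S$ the minimal model of $Y$. Let $C$ be the divisor of the pulled-back form on $S$.*

1. *The map $Y_0\to S$ contracts exactly the $(-1)$-curves over the isolated components of $B$.*
2. *Every component of $C$ is pointwise fixed by $\sigma$ or is exceptional for $Y_0\to Y$.*
3. *Every isolated fixed point of $\sigma$ outside $C$ comes from an isolated component of $B$.*

*Proof.* Let $h\colon V\to S$ blow up the isolated fixed points, and let $\pi\colon V\to W=V/\sigma$ be the quotient. There are morphisms $\rho\colon W\to T$ and $V\to Y_0\to S$. The effective canonical divisor $K_W$ is supported on the whole exceptional locus of $\rho$. If $R$ is the pullback to $V$ of the fixed curve of $\sigma$, then
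$$h^*C=\pi^*K_W+R.$$
This proves (2).

Each isolated fixed point gives a $(-2)$-curve $A\subset W$, which is a connected component of the branch locus of $\pi$. Since $K_WA=0$, either $A$ is $\rho$-exceptional, or $\rho$ is an isomorphism near $A$. In the second case $\rho(A)$ is an isolated component of $B$. The displayed formula now gives (3).

The curves contracted by $Y_0\to S$ are images of some of the disjoint exceptional curves of $h$. So they are $(-1)$-curves and are not exceptional over $Y$. They therefore belong to the second case. Conversely, an isolated component of $B$ gives a $(-1)$-curve on $Y_0$, which must be contracted. ∎

For the rest of this section, $f$ is a symmetric pencil satisfying (A1). Put $\delta_i=F\Delta_i$.

**Lemma 4.2.** *At each base point, $B$ has the singularity of (Q6) with the same $\mu$. The $\Delta_i$ are pairwise disjoint, $\delta_i\le1$, and $\sum\delta_i=(\mu-1)|H|$. If $P$ is abelian, then $\mu=1$ and $\Delta=0$. If $P$ is K3, every connected component of $\Delta$ has self-intersection at most $-2$.*

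*Proof.* If $\mu=1$, the members are smooth and pairwise transverse at the base points.

If $\mu=2$, exactly one member is singular at a given base point, and it has multiplicity 2 there. By (A1), it is some $F_i$, and locally $F_i=2\Delta_i$ with $\Delta_i$ transverse to $F$. The other three members give three smooth tangent branches of $B$.

The group $H$ acts freely on the $F_i$ and transitively on the base points. So each $\Delta_i$ contains at most one base point. The first two assertions follow.

On an abelian surface $F$ is ample. An effective divisor of $F$-degree 1 would be an elliptic curve, by the index theorem. Then $F$ would map with degree one onto the quotient of $P$ by that curve, which is impossible. So all $\delta_i=0$.

On a K3 surface, a nonzero effective divisor with non-negative square moves in a linear system. Its $F$-degree is then at least 2, because $F$ is big and not rational. ∎

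**Proposition 4.3.** *We have $\Delta^2\ge-4\chi(\mathcal O_P)$. Equality holds if $P$ is abelian or if all $F_i$ are non-reduced. When equality holds, $S=S(f)$ is of general type, with $p_g=q=1$ and Albanese genus $g$, and*
$$K_S^2=8-\frac2\mu+\frac{2\Delta^2+n}{|H|}.\tag{3}$$
*Moreover its bicanonical map has degree 2 onto a surface birational to $P/H$.*

*Proof.* The normalization $Y'$ of $P$ in the function field of $P\times_{\mathbb P^1}G$ is the double cover given by $2L\sim B$, where $L=2F-\Delta$. By Lemma 4.2,
$$L^2=4|H|+\Delta^2.$$
There is a simple elliptic point over each base point. Let $\epsilon\ge0$ be the sum of the geometric genera of the other singular points, and let $S'$ be the minimal model of $Y'$. Then
$$\chi(\mathcal O_{S'})=|H|+2\chi(\mathcal O_P)+\tfrac12\Delta^2-\epsilon.\tag{4}$$

The group $H$ acts freely on $S'$, because it acts freely on $G$. So $S=S'/H$.

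The exceptional elliptic curves are sections of $S'\to G$. They have negative self-intersection by Lemma 4.1(1). So $S'\to G$ is not a fibre bundle, since a bundle becomes a product after an étale base change and its sections have square zero. By (Q2), $\chi(\mathcal O_S)\ge1$ and $S$ is of general type.

Now (4) gives the stated inequality, and Lemma 4.2 gives the two cases of equality. Assume that equality holds. Then $\epsilon=0$ and $\chi(\mathcal O_S)=1$. Also
$$K_{S'}^2=2L^2-2|H|/\mu+n,$$
which is (3).

The involution $-1$ of $G$ induces an involution $\sigma$ of $S$, whose quotient is birational to $P/H$. The fixed points of nontrivial elements of $H$ lie on no $F_i$. So $P\to P/H$ is étale along $B$. The double cover of the K3 resolution of $P/H$ thus has exactly one non-rational singular point, which is simple elliptic. By (Q5), $\varphi$ factors through $\sigma$.

We next show that $q=1$. Let $\omega$ span the $\sigma$-invariant 2-forms. By Lemma 4.1, its divisor $C$ consists of an elliptic curve $G_0$ with $G_0^2<0$, some $\sigma$-fixed curves, and some rational curves.

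The involution $\sigma$ acts as $-1$ on 1-forms, because the quotient is regular. Let $\alpha$ be the 1-form pulled back from $G/H$. Wedging with $\alpha$ embeds $H^0(\Omega^1_S)/\mathbb C\alpha$ into $\mathbb C\omega$.

So if $q>1$, then $q=2$, and the Albanese map is generically finite with ramification divisor $C$. It contracts the fixed curves and the rational curves. Its finite part is then branched at most along a smooth elliptic curve, so the Stein factorization is smooth. Since $S$ is minimal, nothing is contracted. Then $C$ is a multiple of $G_0$, contradicting $K^2>0$.

Thus $p_g=q=1$, and $S\to G/H$ is the Albanese fibration. Theorem A gives $\deg\varphi=2$. ∎

## 5. From surfaces to pencils

Let $p_g=q=1$, and let $\varphi$ have degree 2 onto a surface birational to a K3 surface $T$. Then $S$ has no genus 2 pencil, since $T$ is not covered by rational curves. In particular $g\ge3$.

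Let $\sigma$ be the bicanonical involution. Let $Y\to T$ and $C$ be as in Lemma 4.1. Since $S/\sigma$ is regular, $\sigma$ acts on $E$ as a reflection.

**The horizontal canonical curve.** Fixed curves and rational curves lie in fibres of $a$. The divisor $C$ has a horizontal component $G$, because it has positive degree on the fibres. By Lemma 4.1 and (Q5), $G$ is exceptional over the unique non-rational point of $Y$. By (Q6), that point is simple elliptic, with $\mu=1$ or $2$.

Thus $G$ is a smooth elliptic curve and is the only horizontal component of $C$. Its multiplicity in $C$ is $\mu$. It meets $C-\mu G$ only at fixed points of $\sigma$.

Choose origins so that $a|_G$ is an isogeny and $\sigma=-1$ on both $G$ and $E$. Let $H$ be the kernel of this isogeny. Then $2g-2=\mu|H|$.

**The kernel is 2-torsion.** Put $S'=S\times_EG$, a connected étale $H$-cover of $S$. The preimage of $C$ is nef and big, hence connected. It consists of vertical curves and the disjoint sections
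$$G_h=\{(x+h,x):x\in G\},\qquad h\in H.$$
A connected vertical part lying over $x\in G$ can meet $G_h$ only if $x+h\in G[2]$. So it can join $G_h$ to $G_{h'}$ only if $h-h'\in G[2]$. Connectedness gives $H\subset G[2]$, and so $|H|=2$ or $4$.

Since $C$ is connected, $C-\mu G$ lies over $a(G[2])$.

**The surface $P$.** The involution $\sigma'(z,x)=(\sigma z,-x)$ of $S'$ commutes with $H$. Consider the $H$-cover $S'/\sigma'\to S/\sigma$.

An element $h\ne0$ fixes the class of $(z,x)$ only if $\sigma z=z$ and $2x=h$. In that case $a(z)\notin a(G[2])$, so $z\notin C$ and $z$ is an isolated fixed point. Moreover, $S'/\sigma'$ is smooth over such a point $z$.

By Lemma 4.1(3), these points correspond to disjoint $(-2)$-curves on $T$. Contract them to obtain $\overline T$, and let $P$ be the normalization of $\overline T$ in $\mathbb C(S'/\sigma')$.

The cover $P\to\overline T$ is étale in codimension one. By purity, it is étale over the smooth locus. The surface $P$ is also smooth over the nodes. So $P$ is smooth and carries a nowhere vanishing $H$-invariant 2-form, and $P/H=\overline T$.

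**The pencil.** The projection $S'\to G$ induces an equivariant pencil $f\colon P\dashrightarrow G/\pm1$. The surface $S'$ is birational to $P\times_{\mathbb P^1}G$.

The only exceptional divisors over $P$ on which $f$ is non-constant are the curves $G_h/\sigma'$. They lie over a free orbit of points $p_h$. Each is the exceptional curve of the $\mu$-th blow-up over $p_h$, and $f$ maps it isomorphically to $\mathbb P^1$. So the $p_h$ are the only base points. General members are smooth at $p_h$ and meet there with multiplicity $\mu$.

Near $p_h$, the curve $B$ is isomorphic to the branch curve of $Y\to T$ at its elliptic point. If $\mu=2$, it has multiplicity 3. Then one of the four $B_i$ misses $p_h$, so $p_h\in\Delta$. This is (A1).

The other singularities of $Y'$ are copies of rational singularities of $Y$. So $\epsilon=0$ in (4). Since $\chi(\mathcal O_{S'})=|H|$, we obtain (A2). Hence $S\cong S(f)$ with $f$ admissible.

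## 6. The possible invariants

Let $f$ be admissible. The relation $2g-2=\mu|H|$, Lemma 4.2 and (3) give the four types and the formulas for $K^2$. The lower bounds on $K^2$ follow from (Q2). It remains to bound $n$ when $P$ is K3, so that $\Delta^2=-8$.

Let $n_i$ be the number of isolated components contained in $B_i$. They avoid the base points, so they have $F$-degree zero. Let $B_i'$ be the rest of $B_i$. Then
$$B_i'^2=F^2-4\delta_i+4\Delta_i^2+2n_i,\qquad FB_i'=F^2-2\delta_i.$$
The index theorem gives $2n_i\le-4\Delta_i^2+4\delta_i^2/F^2$. Hence
$$n_i\le-2\Delta_i^2.\tag{5}$$
If $\delta_i=0$ and $\Delta_i\ne0$, this inequality is strict, because equality would make $B_i'$ numerically equivalent to $F$.

In types II and IV, symmetry gives $\Delta_i^2=-2$ for all $i$. So $n\le12$ in type II and $n\le16$ in type IV.

In type III, (5) gives $n\le16$. Suppose that $n=16$. Number the members so that $\delta_1=\delta_2=1$. Then $\Delta_3=\Delta_4=0$, and for $i=1,2$ we have
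$$n_i=8,\qquad B_i'^2=0,\qquad FB_i'=2.$$
The curves $B_1'$ and $B_2'$ are disjoint, because each misses one of the two base points. By the index theorem, $B_1'\sim B_2'$.

The divisors $F_i-B_i'$, for $i=1,2$, are therefore linearly equivalent. They are also disjoint and have $F$-degree 2. So each is a single fibre of an elliptic fibration. This fibre is non-reduced and has eight components of odd multiplicity. But every non-reduced Kodaira fibre on a K3 surface has exactly four such components. This contradiction gives $K^2\le6$ in type III.

## 7. Existence

Suppose that a group of order 2, or a Klein four-group, acts on $\mathbb P^1$ and freely permutes four points. The action is then induced by 2-torsion translations of the double cover branched at those points. So we only need to specify $P$, $H$, the pencil and the members $F_i$. In each example (A2) follows from Proposition 4.3.

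### Type I: $(K^2,g)=(6,3)$

Let $P$ be a general abelian surface with a polarization $L$ of type $(1,2)$. By [Ba, §1], $|L|$ is a genus 3 pencil with four base points. Taking one of them as origin, they form the group $K(L)\cong(\mathbb Z/2)^2$. This group acts faithfully on the pencil, and $-1$ preserves every member.

Choose a nontrivial character $\varepsilon\colon K(L)\to\{\pm1\}$. Let $h\in H=K(L)$ act by $x\mapsto\varepsilon(h)x+h$, and take any free orbit of members. This pencil is admissible.

### Type II: $(5,3)$, $(4,3)$ and $(3,3)$

Identify $\mathbb C^4$ with the complexified quaternions. Let $H$ act on $\mathbb P^3$ by left multiplication by the quaternion units. Its generators are
$$z\mapsto(-z_1,z_0,-z_3,z_2),\qquad z\mapsto(-z_2,z_3,z_0,-z_1).$$
Fix $m=m_1z_1+m_2z_2+m_3z_3$ with all $m_i\ne0$. Consider the invariant quartic
$$\sum_{(ijk)}\Big[m_i^2(z_0^2z_i^2+z_j^2z_k^2)+2m_jm_k\big((z_0^2-z_i^2)z_jz_k-(z_j^2-z_k^2)z_0z_i\big)\Big]+c\,z_0z_1z_2z_3=0,$$
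where the sum is over the cyclic permutations of $(1,2,3)$. Take $c$ large and general.

Its section by $z_0=0$ is $\sum y_i^2-2\sum_{j<k}y_jy_k=0$, with $y_i=m_iz_jz_k$. This curve is smooth away from the coordinate vertices. By symmetry and Bertini's theorem, the quartic is singular only at the four vertices.

At $p=(1,0,0,0)$ the quadratic term is $m^2$. The cubic term cuts three distinct lines on $m=0$, close to those cut by $z_1z_2z_3$. So $p$ is a $D_4$ point. The minimal resolution $P$ is a K3 surface, and $H$ preserves its residue 2-form.

Let $l=l_1z_1+l_2z_2+l_3z_3$, with $\sum l_i^2=0$ and all $l_i\ne0$. The corresponding quaternion is a zero divisor, so the orbit of $l$ spans a pencil of planes. Each of the four planes in the orbit contains exactly one vertex.

The axis of the pencil therefore misses the edges of the coordinate tetrahedron. For large $c$, it meets the quartic transversally in one free orbit.

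The member $F_1$ cut out by $l$ is non-reduced. Its multiplicities along the $D_4$ configuration, with the central curve listed first, are as follows.

| Position of the plane $l=0$ | Multiplicities | $n_1$ | $K^2$ |
|---|---|---|---|
| contains none of the three lines | $(2;1,1,1)$ | 3 | 5 |
| contains exactly one | $(2;2,1,1)$ | 2 | 4 |
| equals $m=0$ | $(3;2,2,2)$ | 1 | 3 |

These multiplicities are computed on the standard resolution of $w^2=xy(x+y)$. Each exceptional curve $A$ of odd multiplicity is isolated in $B$, as the relation $F_1A=0$ shows.

For the first row, take $m=z_1+z_2+z_3$ and $l$ general. For the second, take the same $m$ and a suitable $l$ close to $\sqrt{-2}\,z_1+z_2+z_3$. For the third, take $m=l$.

### Type III

On $\mathbb P^1\times\mathbb P^1$, put $\tau(x,y)=(1/x,1/y)$. Choose a general point $r=(x_0,y_0)$ and a general $(1,1)$-curve $Q$ through $r$ and $\tau r$. Let $P$ be the K3 double cover branched on
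$$\{x=0\}+\{x=\infty\}+\{y=y_0\}+\{y=1/y_0\}+Q+\tau Q.$$
The map $\tau$ lifts to an involution with an isolated fixed point. This lift is therefore symplectic.

Pull back the pencil $x=\lambda y$, and take the members with $\lambda=0,\ \infty,\ x_0/y_0,\ y_0/x_0$. The first two are double near the respective base points. The last two pass through $D_4$ points. So the pencil is admissible, with $n=4+4+3+3$ and $K^2=6$.

### Type IV: $(7,5)$ and $(6,5)$

Let the Klein group $H$, generated by $x\mapsto-x$ and $x\mapsto1/x$, act diagonally on $\mathbb P^1\times\mathbb P^1$. For free orbits $O_1$ and $O_2$, let $P$ be the K3 double cover branched on $\{x\in O_1\}\cup\{y\in O_2\}$. It is the Kummer surface of a product of elliptic curves. The group $H$ acts on it symplectically, through 2-torsion translations.

Take a general point $p=(x_0,y_0)$, put $O_2=Hy_0$, and assume $x_0\notin O_1$. Let $Q$ be the $(1,1)$-curve through the other three points of $Hp$. It misses $p$, because the two cross-ratios differ.

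Any two translates of $\{y=y_0\}+Q$ meet exactly in $Hp$, and they do so transversally. So all four translates lie in one pencil. Its pullback to $P$ is admissible of type IV, because $\{y=y_0\}$ is a branch curve.

The only curves of $F$-degree zero in $F_1$ lie over the four nodes on $y=y_0$. Write $Q\cap\{y=y_0\}=(x_1,y_0)$.

- If $x_1\notin O_1$, all four curves have multiplicity 1. So $n_1=4$ and $K^2=7$.
- If $O_1=Hx_1$, one of them has multiplicity 2. So $n_1=3$ and $K^2=6$.

The second choice is allowed because, for fixed $x_0$, the point $x_1$ varies with $y_0$.

### Type IV: $(4,5)$ and $(5,5)$

Regard $\mathbb C^3$ as an algebra $\mathbb A$, with coordinatewise product. The square roots of 1, modulo $\pm1$, form a Klein group $H$ acting on $\mathbb P^2=\mathbb P(\mathbb A)$.

Let $c$ be a linear form with nonzero coefficients and $c(1)=0$. Let $Q$ be the conic $c(w^2)=0$. Given a linear map $m\colon\mathbb A\to\mathbb A$, define
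$$\overline P=\{(w,\xi)\in Q\times\mathbb P^2:\ \Phi(w,\xi):=c\big(w\,\xi\,m(\xi^2)\big)=0\}.$$
This is an anticanonical divisor. The diagonal action of $H$ preserves it and its residue 2-form. It is generically a double cover of $\mathbb P^2$, branched on the sextic $\Psi(\xi^2)=0$, where
$$\Psi(x)=c\big(x\,m(x)^2\big).$$

In both examples below, the cubic $\Psi$ is reduced and contains no coordinate line. Its singularities are double points lying off the coordinate triangle. So the sextic is reduced and has only double points.

The surface $\overline P$ is then normal. Indeed, a singular curve would have to be a fibre $Q\times\{\xi\}$, and this would force a point of multiplicity at least 4 on the sextic. So $\overline P$ is a crepant model of the double plane, and its minimal resolution $P$ is a K3 surface.

Let $f(w,\xi)\in Q$ be the second point at which the line through $w$ and $\xi$ meets $Q$. On $Q\times\mathbb P^2\cong\mathbb P^1\times\mathbb P^2$, this is an equivariant pencil of bidegree $(1,1)$. Its base scheme is the diagonal $\xi=w$. On $\overline P$ it has $F^2=8$.

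We obtain an admissible pencil of type IV once we check three conditions:

1. The zeros of $\Phi(w,w)$ on $Q$ are exactly the orbit of $1$.
2. The surface $\overline P$ is smooth at $(1,1)$.
3. For some $s\in Q$ with free orbit, the member $F_1$ over $s$ contains a multiple component $\Gamma$ through $(1,1)$.

By (1) and (2), the base scheme is curvilinear of length 2 at each base point. So the general member is smooth there.

An isolated component $A\subset B_1$ satisfies $0=FA=-2+2\Delta_1A$, so it meets $\Delta_1$. The divisor $\Delta_1$ is connected by Lemma 4.2, since $\Delta_1^2=-2$. Its only component of positive $F$-degree is $\Gamma$. Hence $A$ lies over a singular point of $\overline P$ on $\Gamma$.

**The pair $(4,5)$.** Take $c(x)=x_1+x_2-2x_3$. Put $y_i=x_i-x_3$ and $m(x)=(y_1,y_2,-\frac12(y_1+y_2))$. Then
$$\Phi=(w_1\xi_1+w_3\xi_3)(\xi_1^2-\xi_3^2)+(w_2\xi_2+w_3\xi_3)(\xi_2^2-\xi_3^2),$$
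$$\Psi=y_1^3+y_2^3+\tfrac12x_3(y_1-y_2)^2.$$
The cubic is irreducible, with a cusp at $x=1$.

On $Q$ we have $\Phi(w,w)=\frac12(w_1^2-w_2^2)^2$, which gives (1). Along $\Gamma=Q\times\{1\}$, the surface is singular only at $w=(1,1,-1)$, which gives (2). Take $s=1$. Since
$$\Phi(w,1+\epsilon w)=2\epsilon\,c(w^2)+O(\epsilon^2),$$
the curve $\Gamma$ is a multiple component of $F_1$. This is (3).

There are only two curves of $P$ over the cusp $\xi=1$, and one of them is $\Gamma$. So $n_1\le1$ and $K^2\le4$. By (Q2), $K^2=4$.

**The pair $(5,5)$.** Take $\mathbb A=\mathbb C[s]/(s^3-2s^2-2)$, and let $c$ be the coefficient of $s$. In the basis $1,s,s^2$,
$$c(xy)=x_0y_1+x_1y_0+2x_2y_2.$$
This form is nondegenerate, so $c$ is as required. The conic $Q$ contains the unit $s$ and is parametrized by $w=1+\epsilon s^2-\epsilon^2s$. Put
$$m(x)=(x_1-4x_0)+2(x_1-x_2)s+(x_0+\tfrac12x_1+x_2)s^2.$$
Direct expansion gives
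$$\Psi(x+2ys+zs^2)=2(x+3y+7z)(x^2+3xy-xz+8y^2).$$
This is a line and a smooth conic. They meet at the two points $(u+s)^2$ with $u^2+3u+7=0$. These points are units of $\mathbb A$, so they lie off the coordinate triangle.

If $w\in Q$, then $w^2=x_0+x_2s^2$ and $\Phi(w,w)=2x_2^2$. This gives (1).

Write $\xi=uw+vs+\eta s^2$. The member over $s$ is $\eta=0$. Modulo $(\eta^2,\eta\epsilon,\epsilon^3)$,
$$\Phi=-2\eta\,(u^2+3uv+7v^2)+2\epsilon^2(4u^3+21u^2v+7uv^2-v^3).$$
So the line $\Gamma=\{\epsilon=\eta=0\}$ is double in $F_1$, and $\overline P$ is smooth at its point $(u:v)=(1:0)$. This gives (2) and (3).

The quadratic form above has distinct roots. The cubic form does not vanish at them, since for $v=1$ its remainder modulo the quadratic is $-48u-64$. So $\overline P$ has exactly two singular points on $\Gamma$, both nodes. Their exceptional curves have multiplicity 1 in $F_1$. Thus $n_1=2$ and $K^2=5$.

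Sections 4–7 prove Theorem B. ∎

## 8. Proof of Theorem C

Unless $p_g=q=1$, the results of [CCM, CM1, CM2] give exactly cases 1 and 2, with degree 2.

Suppose that $p_g=q=1$ and that $\varphi$ is not birational. There is no genus 2 pencil, so $g\ge3$. Theorem A gives $\deg\varphi=2$. By (Q4), either $S$ is the minimal model of a Du Val double plane, or its bicanonical image is birational to a K3 surface. Theorem B classifies the second case.

The converse follows from (Q4) and Theorem B. ∎
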